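\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=135truemm,textheight=205truemm]{geometry}
\usepackage{hyperref}

\title{Rigid and displaceable energy levels\\ below Ma\~n\'e's critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Act}{\mathcal{A}}

\begin{document}

\maketitle

\begin{abstract}
Cieliebak, Frauenfelder, and Paternain proposed that every energy level of a convex Hamiltonian below Ma\~n\'e's critical value is displaceable, as long as the configuration space has Euler characteristic zero.
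We show that this is false on the two-torus and true in all dimensions at least four.
On the two-torus with an exact magnetic field, we prove that every contact type level which encloses a section is non-displaceable, and we decide for generic Tonelli Hamiltonians whether the proposal holds.
In particular, a flat torus with a thin solenoid has non-displaceable levels whose energy is an arbitrarily small fraction of the critical value.
The proofs use fiberwise translations by functions whose critical sets are links, and a surgery which produces an exact filling of the three-torus.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Backgrounds}

A compact subset $X$ of a symplectic manifold is \textit{displaceable} if $\varphi(X)\cap X=\emptyset$ for some diffeomorphism $\varphi$ generated by a compactly supported Hamiltonian, and \textit{non-displaceable} if there is no such $\varphi$.
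This paper is about the energy at which the levels of a classical mechanical system stop being displaceable.

Let $N$ be a closed connected manifold, $\pi\colon T^*N\to N$ the projection, and $\lambda=p\,dq$ the Liouville form.
A closed two-form $\sigma$ on $N$, the magnetic field, defines the symplectic form $\omega_\sigma=d\lambda+\pi^*\sigma$.
Let $H\colon T^*N\to\RR$ be a \textit{Tonelli Hamiltonian}, that is, a smooth function which is superlinear and has positive definite Hessian on each fiber.
We write
\[
	\Sigma_k=H^{-1}(k)\quad\text{and}\quad K_k=H^{-1}\bigl((-\infty,k]\bigr).
\]
Two values of $k$ are distinguished:
\begin{equation}\label{eq:values}
	e=\max_{q\in N}\min_{p\in T_q^*N}H(q,p)\quad\text{and}\quad
	c=\inf_{d\theta=-\widetilde\sigma}\ \sup_{x\in\widetilde N}\widetilde H(x,\theta_x).
\end{equation}
Here tildes denote lifts to the universal cover $\widetilde N$, the infimum is over smooth one-forms on $\widetilde N$, and $\inf\emptyset=\infty$.
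We have $e\leq c\leq\infty$, and $c$ is called \textit{Ma\~n\'e's critical value}.
Outside the interval $[e,c)$ the situation is understood.

\begin{theorem}[\cite{Co,AB,Me}]\label{thm:known}
If $k<e$, then $K_k$ is displaceable. If $k\geq c$, then $\Sigma_k$ is non-displaceable.
\end{theorem}

The first assertion is due to Contreras \cite[Proposition 8.2]{Co} for $\sigma=0$ and to Asselle and Benedetti \cite[Section 6]{AB} in general.
The second was conjectured, and proved in special cases, by Cieliebak, Frauenfelder, and Paternain \cite{CFP}.
Merry \cite{Me} proved it for $k>c$, and the case $k=c$ follows because displaceability is an open condition.

The remaining interval is where magnetic effects appear: for the kinetic energy of a Riemannian metric, it is non-empty whenever $\sigma\neq0$.
In \cite[Section 1]{CFP}, three ``paradigms'' are formulated for Hamiltonians of the form $\frac12\|p\|^2+U(q)$, with the caution that those for $k\leq c$ are rough approximations.
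The paradigm for $k<c$ predicts a positive answer to the following.

\begin{problem}[\cite{CFP}]\label{prob:CFP}
Assume that the Euler characteristic $\chi(N)$ vanishes. Is $\Sigma_k$ displaceable for every $k<c$?
\end{problem}

Several results support this prediction.
By the work of Laudenbach--Sikorav \cite{LS} and Polterovich \cite{Po}, the zero-section is displaceable when $\sigma\neq0$ and $\chi(N)=0$, and hence so are all sufficiently low levels of the kinetic energy.
The answer is positive for non-exact fields on tori \cite{GK}, for a class of solvable manifolds \cite{BP}, and for homogeneous systems on quotients of the Heisenberg group and of $\mathrm{PSL}(2,\RR)$ \cite{CFP}.
We know of no earlier counterexample, and of no earlier result which displaces all levels below $c$ on a general manifold.

\subsection{Main results}\label{sec:main}

The answer to Problem \ref{prob:CFP} depends on the dimension.
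We begin with the two-torus $\TT^2$.
Recall that $\Sigma_k$ is of \textit{contact type} if $\omega_\sigma|_{\Sigma_k}=d\alpha$ for a contact form $\alpha$ on $\Sigma_k$.
The form $\alpha$ need not extend to a primitive of $\omega_\sigma$ on $K_k$.

\begin{theorem}\label{thm:rigid}
Let $\sigma$ be an exact two-form on $\TT^2$ and $H\colon T^*\TT^2\to\RR$ a Tonelli Hamiltonian.
If $k>e$ and $\Sigma_k$ is of contact type, then $\Sigma_k$ is non-displaceable.
\end{theorem}

We prove Theorem \ref{thm:rigid} in Section \ref{sec:rigid}.
Contreras, Macarini, and Paternain \cite[Example 5.1]{CMP} discovered that on $\TT^2$ the critical level, and so the levels just below it, can be of contact type with $c>e$.
Thus the answer to Problem \ref{prob:CFP} is negative.
Example \ref{ex:solenoid} gives counterexamples which are arbitrarily far below $c$.

For generic systems on $\TT^2$ we can say exactly when the prediction holds.
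An exact magnetic field can be absorbed into $H$ (see Section \ref{sec:notation}), so we take $\sigma=0$.
Let $L$ be the Lagrangian of $H$.
A \textit{minimizing measure with zero homology} is a minimizer of $\int L\,d\mu$ among the probability measures $\mu$ which are invariant under the Euler--Lagrange flow and have rotation vector zero \cite{Mat}.
After adding a generic potential to $H$, there is only one \cite{Man}.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a Tonelli Hamiltonian on $(T^*\TT^2,d\lambda)$ with $c>e$.
Assume that it has a unique minimizing measure $\mu$ with zero homology.
\begin{enumerate}
\item If $\mu$ is ergodic, then there is $\varepsilon>0$ such that $\Sigma_k$ is non-displaceable for all $k>c-\varepsilon$.
\item If $\mu$ is not ergodic, then $K_k$ is displaceable for all $k<c$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:dichotomy} in Section \ref{sec:dichotomy}.
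In high dimensions the prediction is correct, with no assumption on the dynamics or on $\sigma$.

\begin{theorem}\label{thm:high}
Let $\dim N\geq4$, let $\sigma$ be any closed two-form on $N$, and let $H\colon T^*N\to\RR$ be a Tonelli Hamiltonian.
Then the following are equivalent.
\begin{enumerate}
\item $K_k$ is displaceable.
\item $\Sigma_k$ is displaceable.
\item Either $k<e$, or $\chi(N)=0$ and $k<c$.
\end{enumerate}
\end{theorem}

The new part is the displacement for $e\leq k<c$. We prove Theorem \ref{thm:high} in Section \ref{sec:high}.

All our displacements come from the argument by which Kawasaki and Orita \cite[Lemma 4.3]{KO}, generalizing Contreras \cite{Co}, single out a rigid fiber of an integrable system.
They keep two compact sets apart over an open subset of $N$ by a fiberwise inequality.
Over the rest of $N$ they separate the sets by adding a large multiple of $df$, where all critical points of $f$ lie in that open subset.
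Their inequality is available only for $k<e$.
For $k>e$ we replace the open subset by a neighborhood of a link, and we compare the momenta along the link.
The assumption $k<c$ provides a contractible loop of negative action, and we obtain the inequality by dragging the link many times around this loop.
In dimension at least four this can be done through embeddings.
Theorem \ref{thm:rigid}, whose proof rests on Wendl's classification of fillings of the three-torus \cite{We}, shows that on $\TT^2$ no other construction can take its place in general.

We do not settle Problem \ref{prob:CFP} for three-manifolds or for the Klein bottle; see Section \ref{sec:remaining}.

\section{Applications}

This section contains examples and consequences of the theorems above.

\subsection{Magnetic fields on the flat torus}

Let $\TT^2=\RR^2/\ZZ^2$, $H(q,p)=\frac12|p|^2$, and $\sigma=b\,dq_1\wedge dq_2$, where $b$ is a smooth function with mean zero.
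Then $e=0$.
A bound for $b$ on one side is enough to control the contact property.

\begin{proposition}\label{prop:onesided}
There is a constant $C>0$, independent of $b$, with the following property.
If $\beta>0$ and either $b\geq-\beta$ or $b\leq\beta$ on all of $\TT^2$, then $\Sigma_k$ is of contact type for every $k>C\beta^2$.
By Theorem \ref{thm:rigid}, these levels are non-displaceable.
\end{proposition}

We prove Proposition \ref{prop:onesided} in Section \ref{sec:onesided}.
In contrast, such a bound does not control $c$.

\begin{example}[Thin solenoid]\label{ex:solenoid}
For $0<\varepsilon<1/4$, let $\delta_\varepsilon\geq0$ be a smooth function with integral one, supported in the disk $D_\varepsilon$ of radius $\varepsilon$ about the origin.
Set $b=\delta_\varepsilon-1$.
By Stokes' theorem on $D_\varepsilon$, every primitive $\theta$ of $-\widetilde\sigma$ satisfies $2\pi\varepsilon\sup|\theta|\geq1-\pi\varepsilon^2$.
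Hence
\[
	c\geq\frac{(1-\pi\varepsilon^2)^2}{8\pi^2\varepsilon^2}\longrightarrow\infty\quad\text{as }\varepsilon\to0.
\]
On the other hand, $b\geq-1$, so $\Sigma_k$ is non-displaceable for all $k>C$.
We will see in Remark \ref{rem:solenoid} that $K_k$ is displaceable for $k\leq1/32$.
Thus the energy at which displaceability ends stays in $[1/32,C]$, while Ma\~n\'e's critical value tends to infinity.
\end{example}

\begin{remark}
This rigidity is a four-dimensional phenomenon.
Pull $\sigma$ back to the flat torus $\TT^2\times\TT^2$.
The value $c$ does not decrease, as one sees by restricting primitives to a slice.
By Theorem \ref{thm:high}, for $C<k<c$ the product of the non-displaceable set $K_k$ with the zero-section of $T^*\TT^2$ is displaceable.
\end{remark}

\begin{example}
Both cases of Theorem \ref{thm:dichotomy} occur.
The first occurs in \cite[Example 5.1]{CMP}; see also \cite[Section 3]{MP}.
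For the second, let $H=\frac12|p+\cos(2\pi q_2)\,dq_1|^2$.
Then
\[
	L+\tfrac12=\tfrac12\bigl|v-\cos(2\pi q_2)\,\partial_{q_1}\bigr|^2+\tfrac12\sin^2(2\pi q_2)
\]
vanishes exactly on two closed orbits, which run along $q_2=0$ and $q_2=1/2$ in opposite directions.
Here $e=0$, $c=1/2$, and $\mu$ is the average of the measures on these two orbits.
\end{example}

\subsection{Magnetic fields without bounded primitives}

For the kinetic energy of a Riemannian metric, $c$ is finite exactly when $\widetilde\sigma$ has a bounded primitive.
Since every compact set lies in some $K_k$, Theorem \ref{thm:high} gives the following.

\begin{corollary}\label{cor:all}
Let $\dim N\geq4$.
Every compact subset of $(T^*N,\omega_\sigma)$ is displaceable if and only if $\chi(N)=0$ and $\widetilde\sigma$ has no bounded primitive.
\end{corollary}

The condition on $\widetilde\sigma$ holds if $\sigma$ is non-zero on $\pi_2(N)$.
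It also holds if $\sigma$ is non-exact and $\pi_1(N)$ is amenable (see \cite{Pa}).
So, in dimensions at least four, Corollary \ref{cor:all} contains the results for tori and solvable manifolds quoted in the introduction.

\subsection{On the remaining manifolds}\label{sec:remaining}

For the circle we have $c=e$.
The manifolds with $\chi(N)=0$ which are not yet covered are those in the following problem.

\begin{problem}
Answer Problem \ref{prob:CFP} when $N$ is the Klein bottle or a closed three-manifold.
\end{problem}

The proof of Theorem \ref{thm:rigid} uses the angular form on the fibers, which does not exist over the Klein bottle.
In dimension three, two steps in the proof of Theorem \ref{thm:high} fail: homotopic links need not be isotopic, and non-singular Morse--Smale flows need not exist \cite{Mo}.

\section{Preliminaries}

We fix our signs, compare levels with sublevels, and then describe $c$ in terms of loops.

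\subsection{Conventions and notation}\label{sec:notation}

We set $S^1=\RR/\ZZ$.
The Hamiltonian vector field of $F$ is given by $\iota_{X_F}\omega_\sigma=-dF$, so Hamilton's equations read
\begin{equation}\label{eq:Hamilton}
	\dot q=\partial_pF,\qquad \dot p=-\partial_qF-\iota_{\dot q}\sigma.
\end{equation}
We write $\Ham$ for the group of time-one maps of compactly supported time-dependent Hamiltonians.
If a Hamiltonian has a complete flow, then on any given compact set its time-one map agrees with an element of $\Ham$, obtained by cutting off far away.
We use this without further comment.

For a one-form $\eta$ on $N$, let $T_\eta(q,p)=(q,p+\eta_q)$.
Then $T_\eta^*\omega_\sigma=\omega_{\sigma+d\eta}$.
Hence replacing $(H,\sigma)$ by $(H\circ T_\eta,\sigma+d\eta)$ affects neither $e$ and $c$, nor displaceability, nor the contact property.
By \eqref{eq:Hamilton}, $T_{df}$ is the time-one map of $-f\circ\pi$ for every $\sigma$.

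The fiberwise minimum points of $H$ form a smooth section contained in $K_e$.
If $k>e$, then $k$ is a regular value and $K_k$ is a bundle of convex disks with this section in its interior.

\begin{lemma}\label{lem:level}
Let $\dim N\geq2$ and $k\geq e$.
If $\Sigma_k$ is displaceable, then $K_k$ is displaceable and $\chi(N)=0$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Ham$ displace $\Sigma_k$.
It also displaces the nearby levels, so we may increase $k$ and assume $k>e$.
Then $\Sigma_k$ is connected, and its complement has the two components $\Int K_k$ and $O=T^*N\setminus K_k$.

Suppose that $\varphi(\Sigma_k)\subset\Int K_k$.
The unbounded connected set $O\cup\Sigma_k$ avoids $\varphi(\Sigma_k)$, so it lies in $\varphi(O)$.
Then $\varphi(K_k)\subset\Int K_k$, which is impossible since $\varphi$ preserves volume.
Hence $\varphi(\Sigma_k)\subset O$.
The same argument for $\varphi^{-1}$ gives $\Sigma_k\subset\varphi(O)$.
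Now the connected set $K_k$ avoids $\varphi(\Sigma_k)$ and meets $\varphi(O)$, so it is disjoint from $\varphi(K_k)$.

In particular, a section of $T^*N$ is moved off itself by an isotopy.
Its self-intersection number, computed on the orientation cover if necessary, therefore vanishes. This means that $\chi(N)=0$.
\end{proof}

\subsection{Loops of negative action}

For $k>e$, the support function
\[
	h_k\colon TN\to\RR,\qquad h_k(q,v)=\max\{\,p(v)\mid H(q,p)\leq k\,\},
\]
is continuous and positively homogeneous in $v$.

\begin{definition}
The \textit{action} of a smooth homotopy of loops $w\colon[0,1]\times S^1\to N$ is
\[
	\Act_k(w)=\int_{S^1}h_k\bigl(\partial_tw(1,t)\bigr)\,dt+\int_0^1\!\!\int_{S^1}\sigma(\partial_sw,\partial_tw)\,dt\,ds.
\]
\end{definition}

The action is continuous in the $C^1$ topology.
The next lemma is a form of the known equality between the Hamiltonian and Lagrangian critical values \cite{CIPP,BuP,FM}.
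We recall the proof so as to include the case $c=\infty$.

\begin{lemma}\label{lem:negative}
If $e<k<c$, then there is a homotopy $w$ such that $w(0,\cdot)$ is constant and $\Act_k(w)<0$.
\end{lemma}

\begin{proof}
Assume that there is none.
Taking both ends of $w$ constant, we see that $\sigma$ has non-negative integral over every sphere, with either orientation.
So $\sigma$ vanishes on $\pi_2(N)$, and $\widetilde\sigma=-d\theta_0$ for some $\theta_0$ by the Hurewicz theorem.
Put $\ell=\widetilde h_k-\theta_0\colon T\widetilde N\to\RR$.
By Stokes' theorem and our assumption, $\int\ell(\dot\gamma)\,dt\geq0$ for every smooth loop $\gamma$ in $\widetilde N$.
By reparametrization, the same holds for piecewise smooth loops.

Fix $x_0\in\widetilde N$ and let $u(x)$ be the infimum of $\int\ell(\dot\gamma)\,dt$ over paths from $x_0$ to $x$.
It is finite, since all these paths can be closed up by one fixed path.
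For every path $\gamma$ from $x$ to $y$ we have $u(y)-u(x)\leq\int\ell(\dot\gamma)\,dt$.
Hence $u$ is locally Lipschitz, and $du(v)\leq\ell(v)$ for all $v$ at each point where $u$ is differentiable.
By convexity, $\widetilde H(x,\theta_0+du)\leq k$ almost everywhere.

Let $\varepsilon>0$, and let $\{\rho_i\}$ be a locally finite partition of unity with compact supports in charts.
Let $u_i$ be a mollification of $u$ in the $i$-th chart.
On the support of $\rho_i$, as the mollification gets finer, $u_i$ tends uniformly to $u$, $du_i$ stays bounded, and eventually $\widetilde H(x,\theta_0+du_i)\leq k+\varepsilon$ by Jensen's inequality.
The smooth function $u'=\sum\rho_iu_i$ has differential $\sum\rho_i\,du_i+\sum(u_i-u)\,d\rho_i$.
If each mollification is fine enough, then $\widetilde H(x,\theta_0+du')\leq k+2\varepsilon$ everywhere.
By \eqref{eq:values} we obtain $c\leq k$, a contradiction.
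\end{proof}

\section{Proofs of the main results}

We first prove the rigidity theorem, and then the two theorems which require a displacement.

\subsection{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Write $T^*\TT^2=\TT^2\times\RR^2$ and $p=|p|(\cos\psi,\sin\psi)$.
The angular form $\nu=d\psi$ is a closed one-form on the complement of the zero-section $0_{\TT^2}$.
The \textit{standard} contact structure on $\TT^3=\{|p|=1\}$ is the kernel of $\lambda_1=\cos\psi\,dq_1+\sin\psi\,dq_2$.
A \textit{star-shaped domain} is a set $\{|p|\leq g(q,\psi)\}\subset(T^*\TT^2,d\lambda)$ with $g$ smooth and positive.

The \textit{Liouville field} of a primitive $\Theta$ of a symplectic form is defined by $\iota_Zd\Theta=\Theta$.
A compact connected symplectic manifold is a \textit{strong filling} of its boundary, with the contact structure $\ker\Theta$, if it has a primitive $\Theta$ near the boundary whose Liouville field points outward.
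It is an \textit{exact filling} if $\Theta$ is defined everywhere.
We need the following three results.

\begin{theorem}\label{thm:tools}
\begin{enumerate}
\item \textup{(Eliashberg \cite{El})} Every strongly fillable contact structure on $\TT^3$ is diffeomorphic to the standard one.
\item \textup{(Wendl \cite[Theorem 4]{We})} Every exact filling of the standard $\TT^3$ is symplectomorphic to a star-shaped domain.
\item \textup{(\cite{DGI,Gr})} Any two exact Lagrangian tori in $(T^*\TT^2,\lambda)$ intersect.
\end{enumerate}
\end{theorem}

For the last item, Dimitroglou Rizell, Goodman, and Ivrii \cite{DGI} proved that such a torus is Hamiltonian isotopic to the zero-section, and Gromov \cite{Gr} proved that every closed exact Lagrangian meets the zero-section.

\begin{lemma}\label{lem:twotori}
An exact filling $(W,\Theta)$ of the standard $\TT^3$ does not contain two disjoint Lagrangian tori on which $\Theta$ is exact.
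\end{lemma}

\begin{proof}
By Theorem \ref{thm:tools} (2), we may assume that $W$ is a star-shaped domain.
The closed form $\Theta-\lambda$ is then cohomologous to $\pi^*\xi$ for a constant one-form $\xi$ on $\TT^2$.
Since $T_\xi^*\lambda=\lambda+\pi^*\xi$, the map $T_\xi$ takes the two tori to exact Lagrangian tori in $(T^*\TT^2,\lambda)$.
They intersect by Theorem \ref{thm:tools} (3).
\end{proof}

To prove Theorem \ref{thm:rigid}, we cut out two disjoint copies of $K_k$ and glue in two star-shaped domains.
The main point is that the result has a global primitive.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Write $K=K_k$, $\Sigma=\Sigma_k$, and $\omega=\omega_\sigma$.
After a translation we may assume that $0_{\TT^2}\subset\Int K$.
Then $\Sigma$ is a three-torus, and $H^1(\Sigma;\RR)$ is spanned by $dq_1$, $dq_2$, and $\nu$.
We orient $T^*\TT^2$ by $\omega^2=(d\lambda)^2$, and $\Sigma$ as the boundary of $K$.

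\smallskip
\textit{Step 1: another filling of $\Sigma$.}
Let $\alpha$ be a contact form with $d\alpha=\omega|_\Sigma$.
By the description of $H^1(\Sigma;\RR)$, there are a primitive $\theta$ of $\sigma$, a compactly supported function $u$ on $T^*\TT^2$, and $\kappa\in\RR$ such that
\[
	\alpha=(\Lambda+\kappa\nu)|_\Sigma,\quad\text{where}\quad\Lambda=\lambda+\pi^*\theta+du.
\]
Since $\nu\wedge d\Lambda$ is exact on $\Sigma$, we have $\int_\Sigma\alpha\wedge d\alpha=\int_K\omega^2>0$.
As $\Sigma$ is connected, $\alpha\wedge d\alpha$ is positive everywhere.
Hence the Liouville field of $\Lambda+\kappa\nu$ points out of $K$, and $K$ is a strong filling of $(\Sigma,\ker\alpha)$.

By Theorem \ref{thm:tools} (1), there is a diffeomorphism $G\colon\Sigma\to\TT^3$ with $\alpha=g\,G^*\lambda_1$ for a nowhere vanishing function $g$.
Composing $G$ with $p\mapsto-p$ if necessary, we have $g>0$.
Multiplying $G$ fiberwise by $g$, we obtain a diffeomorphism $j$ from $\Sigma$ to the boundary of a star-shaped domain $U$ such that
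\begin{equation}\label{eq:j}
	j^*\lambda=\alpha.
\end{equation}

\textit{Step 2: symmetry of linking.}
Assume, for a contradiction, that $\Sigma$ is displaceable.
By Lemma \ref{lem:level}, there is $\varphi\in\Ham$ with $\varphi(K)\cap K=\emptyset$.
Let $\nu'=(\varphi^{-1})^*\nu$, a closed form on the complement of $\varphi(0_{\TT^2})$.
Both $\nu'$ and $\varphi^*\nu$ are defined on a neighborhood of $K$.
Since $K$ deformation retracts to $0_{\TT^2}$, there are constant one-forms $\ell$ and $\ell'$ on $\TT^2$ with
\[
	[\nu']=[\pi^*\ell]\quad\text{and}\quad[\varphi^*\nu]=[\pi^*\ell']\quad\text{in }H^1(K;\RR).
\]
We claim that $\ell=\ell'$.

Take $R$ so large that $K$, $\varphi(K)$, and the supports of $u$ and $\varphi$ lie in $\{|p|<R\}$, and set
\[
	X=\{|p|\leq R\}\setminus\Int\bigl(K\cup\varphi(K)\bigr).
\]
For a constant one-form $\xi$ on $\TT^2$, consider the closed three-form $\Omega=\nu\wedge\nu'\wedge\pi^*\xi$ on $X$.
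It vanishes near $\{|p|=R\}$, where $\nu'=\nu$.
Since $\varphi$ is isotopic to the identity, $\varphi^*\pi^*\xi$ is cohomologous to $\pi^*\xi$.
Stokes' theorem therefore gives
\begin{align*}
	0=\int_\Sigma\Omega+\int_\Sigma\varphi^*\Omega
	&=\int_\Sigma\nu\wedge\pi^*\ell\wedge\pi^*\xi+\int_\Sigma\pi^*\ell'\wedge\nu\wedge\pi^*\xi\\
	&=\pm2\pi\int_{\TT^2}(\ell-\ell')\wedge\xi.
\end{align*}
As $\xi$ is arbitrary, the claim follows.

\smallskip
\textit{Step 3: surgery.}
Define a primitive of $\omega$ near $X$ by
\[
	\Theta=\Lambda+\kappa(\nu+\nu'-\pi^*\ell).
\]
Near $\Sigma$ we have
\begin{align*}
	\Theta-(\Lambda+\kappa\nu)&=\kappa(\nu'-\pi^*\ell),\\
	\varphi^*\Theta-(\Lambda+\kappa\nu)&=(\varphi^*\Lambda-\Lambda)+\kappa(\varphi^*\nu-\varphi^*\pi^*\ell).
\end{align*}
The first form is exact by the definition of $\ell$.
The second is exact because $\varphi$ is Hamiltonian and $\ell=\ell'$.
We subtract from $\Theta$ the differential of a function supported near $\Sigma\cup\varphi(\Sigma)$, and so arrange that $\Theta=\varphi^*\Theta=\Lambda+\kappa\nu$ near $\Sigma$.
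By Step 1, the Liouville field of $\Theta$ then points into $X$ along $\Sigma$ and $\varphi(\Sigma)$.
Its flow identifies a collar of each of these two boundary components with $([0,\varepsilon)\times\Sigma,e^s\alpha)$.
By \eqref{eq:j}, a collar of the boundary of $(U,\lambda)$ is $((-\varepsilon,0]\times\Sigma,e^s\alpha)$.
Hence we can glue two copies of $(U,\lambda)$ to $(X,\Theta)$.
We obtain a compact connected symplectic manifold $W$ with boundary $\{|p|=R\}$ and with a global primitive, still denoted by $\Theta$.

In the coordinates $(q,\psi)$ on $\partial W$,
\[
	R^{-1}\Theta=\lambda_1+R^{-1}(\theta+2\kappa\,d\psi-\kappa\ell),
\]
and the form in parentheses does not depend on $R$.
For large $R$, this is a positive contact form, and its kernel is diffeomorphic to the standard structure by Gray's theorem.
So $(W,\Theta)$ is an exact filling of the standard $\TT^3$.
The zero-sections of the two copies of $U$ are disjoint Lagrangian tori on which $\Theta$ vanishes.
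This contradicts Lemma \ref{lem:twotori}, and Theorem \ref{thm:rigid} is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}\label{sec:high}

The proof uses three lemmas, of which the first two hold in every dimension.
The first is our version of the argument in \cite[Lemma 4.3]{KO}.

\begin{lemma}\label{lem:translate}
Let $A_+,A_-\subset T^*N$ be compact.
Let $f$ be a smooth function and $V$ a vector field on $N$ with $df(V)\geq0$.
Assume that $p_+(V)>p_-(V)$ whenever $q$ is a critical point of $f$ and $(q,p_\pm)\in A_\pm$.
Then $T_{R\,df}(A_+)\cap A_-=\emptyset$ for all sufficiently large $R$.
\end{lemma}

\begin{proof}
Let $B$ be the set of points $q$ for which there are $(q,p_\pm)\in A_\pm$ with $p_+(V)\leq p_-(V)$.
Over $N\setminus B$ the two sets are disjoint for every $R\geq0$, because $(p_++R\,df)(V)>p_-(V)$ there.
The set $B$ is compact and contains no critical point of $f$.
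So $\|df\|$ has a positive lower bound on $B$, while $\|p_+-p_-\|$ is bounded.
For large $R$, the equation $p_++R\,df_q=p_-$ has no solution over $B$ either.
\end{proof}

The second lemma converts a bound on the action into a pointwise bound on the momentum.

\begin{lemma}\label{lem:transport}
Let $k>e$.
Let $w_1,\ldots,w_r\colon[0,1]\times S^1\to N$ be smooth maps such that the loops $w_i(s,\cdot)$ are embedded and pairwise disjoint for each $s$.
Set $\gamma_i=w_i(0,\cdot)$ and let $a_i>\Act_k(w_i)$.
Then there is $\varphi\in\Ham$ such that
\[
	p\bigl(\dot\gamma_i(t)\bigr)<a_i\quad\text{whenever }\bigl(\gamma_i(t),p\bigr)\in\varphi(K_k).
\]
\end{lemma}

\begin{proof}
By the isotopy extension theorem, there is an isotopy $g_s$ of $N$ with $g_0=\mathrm{id}$ and $g_s\circ\gamma_i=w_i(s,\cdot)$.
Let $Y_s$ be the vector field which generates it.
Consider an orbit $(q(s),p(s))$ of the Hamiltonian $F_s(q,p)=p(Y_s(q))$.
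By \eqref{eq:Hamilton}, $q(s)=g_s(q(0))$ and
\[
	\frac{d}{ds}\Bigl(p(s)(dg_s(v))\Bigr)=-\sigma\bigl(Y_s,dg_s(v)\bigr)\quad\text{for }v\in T_{q(0)}N.
\]
In particular, the flow is complete. Let $\Phi$ be its time-one map.
Integrating this equation with $v=\dot\gamma_i(t)$, we find that every $(\gamma_i(t),p)\in\Phi^{-1}(K_k)$ satisfies
\[
	p\bigl(\dot\gamma_i(t)\bigr)\leq J_i(t):=h_k\bigl(\partial_tw_i(1,t)\bigr)+\int_0^1\sigma(\partial_sw_i,\partial_tw_i)\,ds.
\]
The continuous function $J_i$ has mean $\Act_k(w_i)<a_i$.
Approximating $\Act_k(w_i)-J_i$ by a smooth function of mean zero, we find a smooth $u_i\colon S^1\to\RR$ with $J_i+\dot u_i<a_i$.
Since the loops $\gamma_i$ are embedded and disjoint, there is a smooth function $u$ on $N$ with $u\circ\gamma_i=u_i$ for all $i$.
Any $\varphi\in\Ham$ which agrees with $T_{du}\circ\Phi^{-1}$ on $K_k$ has the required property.
\end{proof}

\begin{lemma}\label{lem:link}
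Let $\dim N\geq4$ and $e<k<c$.
For any disjoint embedded loops $\gamma_1,\ldots,\gamma_r$ in $N$, there is $\varphi\in\Ham$ such that $p(\dot\gamma_i(t))<0$ whenever $(\gamma_i(t),p)\in\varphi(K_k)$.
\end{lemma}

\begin{proof}
Take $w$ as in Lemma \ref{lem:negative}.
Choose a path $\tau_i$ from $\gamma_i(0)$ to the point $w(0,0)$, and let $\rho_s$ be the path $w(\cdot,0)|_{[0,s]}$.
Bars will denote reversed paths.
For a positive integer $m$, define a homotopy $w_i$ as follows.
First deform $\gamma_i$ to $\gamma_i*\tau_i*\overline\tau_i$ by reparametrizing and sliding along $\tau_i$; this sweeps no $\sigma$-area.
Then follow the family of loops
\[
	\gamma_i*\tau_i*\rho_s*w(s,\cdot)^m*\overline\rho_s*\overline\tau_i,\qquad 0\leq s\leq1.
\]
We parametrize $w_i$ so that it is smooth and equals $\gamma_i$ for $s$ near $0$.
Only the middle factor sweeps area, and the integral of $h_k$ does not depend on the parametrization.
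Hence
\[
	\Act_k(w_i)=m\,\Act_k(w)+C_i,
\]
where $C_i$ is independent of $m$.
Fix $m$ so that all these numbers are negative.

Now perturb the family $(w_i)$ generically, keeping it fixed near $s=0$.
The equation $\partial_tw_i(s,t)=0$ imposes $\dim N$ conditions on two variables.
The equation $w_i(s,t)=w_{i'}(s,t')$, for $(i,t)\neq(i',t')$, imposes $\dim N$ conditions on three variables.
Since $\dim N\geq4$, by transversality an arbitrarily $C^1$-small perturbation removes all solutions of both.
The actions stay negative, so Lemma \ref{lem:transport} applies with $a_i=0$.
\end{proof}

The link to which we apply Lemma \ref{lem:link} is supplied by the following theorem.

\begin{theorem}[\cite{As,Mey}]\label{thm:Asimov}
If $\dim N\geq4$ and $\chi(N)=0$, then there are a nowhere vanishing vector field $V$, finitely many closed orbits of $V$, and a smooth function $f$ on $N$ such that $df(V)$ vanishes on these orbits and is positive elsewhere.
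\end{theorem}

Indeed, Asimov \cite{As} constructed a non-singular Morse--Smale vector field on such a manifold, and Meyer \cite{Mey} constructed such a function for every Morse--Smale vector field.

\begin{proof}[Proof of Theorem \ref{thm:high}]
Clearly (1) implies (2).
By Lemma \ref{lem:level} and Theorem \ref{thm:known}, (2) implies (3).

Assume (3).
If $k<e$, then (1) holds by Theorem \ref{thm:known}.
Otherwise $\chi(N)=0$, and after increasing $k$ we may assume that $e<k<c$.
Take $V$ and $f$ as in Theorem \ref{thm:Asimov}.
Let $\gamma_1,\ldots,\gamma_r$ be the closed orbits given there, oriented by $V$.
They contain all critical points of $f$.

By Lemma \ref{lem:link}, there is $\varphi_-\in\Ham$ such that $p(V)<0$ on the part of $\varphi_-(K_k)$ over these orbits.
Applying the same lemma to the reversed loops, we obtain $\varphi_+\in\Ham$ such that $p(V)>0$ on the part of $\varphi_+(K_k)$ over them.
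By Lemma \ref{lem:translate},
\[
	T_{R\,df}\bigl(\varphi_+(K_k)\bigr)\cap\varphi_-(K_k)=\emptyset
\]
for large $R$.
Thus a cut-off of $\varphi_-^{-1}\circ T_{R\,df}\circ\varphi_+$ displaces $K_k$.
This proves Theorem \ref{thm:high}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}}\label{sec:dichotomy}

On the two-torus, Lemmas \ref{lem:translate} and \ref{lem:transport} yield the following criterion.

\begin{proposition}\label{prop:essential}
Let $N=\TT^2$ and $k>e$.
Let $\gamma$ be a non-contractible embedded loop, and let $w$ and $w'$ be isotopies of embedded loops starting at $\gamma$ and at its reverse, respectively.
If $\Act_k(w)+\Act_k(w')<0$, then $K_k$ is displaceable.
\end{proposition}

\begin{proof}
Choose coordinates $(x,y)\in S^1\times S^1$ on $\TT^2$ with $\gamma(t)=(t,0)$, and set $V=\partial_x$.
Choose $a$ with $\Act_k(w)<a<-\Act_k(w')$.
By Lemma \ref{lem:transport}, there are $\varphi_\pm\in\Ham$ such that, over $\gamma$, we have $p(V)<a$ on $\varphi_-(K_k)$ and $p(V)>a$ on $\varphi_+(K_k)$.
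By compactness, these inequalities hold over a strip $\{|y|<\varepsilon\}$.
Let $f$ be a function of $y$ alone whose critical points lie in this strip.
Then $df(V)=0$, and Lemma \ref{lem:translate} applies to $A_\pm=\varphi_\pm(K_k)$.
\end{proof}

\begin{remark}\label{rem:solenoid}
In Example \ref{ex:solenoid}, take $w(s,t)=(t,-\varepsilon+2\varepsilon s)$ and $w'(s,t)=(-t,-\varepsilon)$.
Then $\Act_k(w)+\Act_k(w')=2\sqrt{2k}-(1-2\varepsilon)$, which is negative for $0<k\leq1/32$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Since $\pi_1(\TT^2)$ is abelian, $c$ equals the strict critical value $-\int L\,d\mu$ (see \cite{FM} and \cite[Section 1]{MP}).
It is a regular value because $c>e$.

(1) Macarini and Paternain \cite[Lemma 3.1]{MP} proved that, for a Tonelli Hamiltonian on $T^*\TT^2$, the level $\Sigma_c$ is of contact type if it is regular and the minimizing measure with zero homology is unique and ergodic.
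A Liouville field transverse to $\Sigma_c$ is also transverse to the nearby levels.
So there is $\varepsilon\in(0,c-e)$ such that $\Sigma_k$ is of contact type for $|k-c|<\varepsilon$.
The assertion follows from Theorems \ref{thm:rigid} and \ref{thm:known}.

(2) It suffices to treat $e<k<c$.
We use the following standard facts of Aubry--Mather theory \cite{Mat,CI}.
After a translation by a closed one-form, $\mu$ minimizes the action among all invariant probability measures.
Its support then has energy $c$ and projects injectively to $\TT^2$, and every invariant probability measure on this support has action $-c$.
Moreover, on a closed oriented surface the support of a minimizing measure with zero homology is a union of closed orbits \cite[Proposition 2.1]{CMP}.

As $c>e$, the velocity does not vanish on these orbits.
They therefore project to pairwise disjoint embedded loops, and $\int(L+c)\,dt=0$ along each.
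If one of these loops were contractible, the measure on that orbit would be minimizing with zero homology.
By uniqueness it would equal $\mu$, which is not ergodic.
Hence all the loops are non-contractible.
Since they are disjoint, their homology classes agree up to sign.
Both signs occur, because $\mu$ has rotation vector zero.
Choose two of them, $\gamma$ and $\gamma'$, with opposite classes.

Let $w$ be the constant isotopy at $\gamma$, and let $w'$ be an isotopy from the reverse of $\gamma$ to $\gamma'$.
The Fenchel inequality gives $h_k\leq L+k$.
If $T$ and $T'$ are the periods of the two orbits, then, since $\sigma=0$,
\[
	\Act_k(w)+\Act_k(w')\leq(k-c)(T+T')<0.
\]
By Proposition \ref{prop:essential}, $K_k$ is displaceable.
This proves Theorem \ref{thm:dichotomy}.
\end{proof}

\section{Proof of Proposition \ref{prop:onesided}}\label{sec:onesided}

We write the magnetic field as a superposition of point solenoids of one sign, and construct a contact form explicitly.
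The use of the form $d\psi$ for this purpose goes back to \cite{CMP}.
The function $E$ below encodes the classical fact that the winding of a closed plane curve around a point is bounded by its total curvature.

\begin{proof}[Proof of Proposition \ref{prop:onesided}]
Exchanging $q_1$ and $q_2$ reverses the sign of the field, so we may assume that $b\geq-\beta$.

We first make some choices which do not depend on $b$.
Let $(r,\vartheta)$ be polar coordinates about $0\in\TT^2$.
Let $\rho(r)\in[0,1]$ be a smooth function which equals $1$ for $r\leq1/4$ and $0$ for $r\geq1/3$.
The smooth form $\rho'\,dr\wedge d\vartheta$ has integral $-2\pi$, so there is a smooth one-form $\tau$ on $\TT^2$ with
\[
	d\tau=-2\pi\,dq_1\wedge dq_2-\rho'\,dr\wedge d\vartheta.
\]
The one-form $G=\rho\,d\vartheta+\tau$ has integrable coefficients.
With $\delta_0$ the Dirac mass at the origin, it satisfies
\begin{equation}\label{eq:Green}
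	dG=2\pi(\delta_0-1)\,dq_1\wedge dq_2
\end{equation}
in the sense of distributions.
Choose a smooth $2\pi$-periodic function $F$ such that $1-F'$ is non-negative and supported in $(0,\pi)$ modulo $2\pi$.
Then $(1-F'(x))\sin x\geq0$ for all $x$.
Set
\[
	E(q,\psi)=\rho(r)F(\psi-\vartheta)\quad\text{and}\quad n_\psi=(\cos\psi,\sin\psi).
\]
The function $E$ is bounded and its differential $d_qE$ is $O(1/r)$.
So $d_qE$ is integrable and is also the distributional differential of $E(\cdot,\psi)$.
With $x=\psi-\vartheta$, we have $dr(n_\psi)=\cos x$ and $d\vartheta(n_\psi)=r^{-1}\sin x$. Therefore
\[
	(G+d_qE)(n_\psi)=\frac{\rho}{r}\bigl(1-F'(x)\bigr)\sin x+\rho'F(x)\cos x+\tau(n_\psi).
\]
The first term on the right is non-negative, and the others are bounded.
Hence there is a constant $C_1>0$ such that
\begin{equation}\label{eq:point}
	(G+d_qE)(n_\psi)\geq-2\pi C_1\quad\text{and}\quad|\partial_\psi E|\leq2\pi C_1.
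\end{equation}

Now let $m=(b+\beta)/2\pi$. This smooth function is non-negative and has integral $\beta/2\pi$.
Define $\theta=m*G$ and $u=m*E$ by convolution in $q\in\TT^2$.
Then $\theta$ is a smooth one-form on $\TT^2$, and $u$ is a smooth function of $(q,\psi)$.
By \eqref{eq:Green}, $d\theta=(b+\beta-\beta)\,dq_1\wedge dq_2=\sigma$.
By \eqref{eq:point},
\begin{equation}\label{eq:average}
	(\theta+d_qu)(n_\psi)\geq-C_1\beta\quad\text{and}\quad|\partial_\psi u|\leq C_1\beta.
\end{equation}

Put $v=\sqrt{2k}$.
On $\Sigma_k$, equation \eqref{eq:Hamilton} becomes $\dot q=v\,n_\psi$ and $\dot\psi=-b(q)$.
The one-form
\[
	\alpha=\lambda+\pi^*\theta+du-C_1\beta\,d\psi
\]
on $\Sigma_k$ satisfies $d\alpha=\omega_\sigma|_{\Sigma_k}$.
By \eqref{eq:average}, the function $C_1\beta-\partial_\psi u$ takes values in $[0,2C_1\beta]$.
Using $b\geq-\beta$, we obtain
\begin{align*}
	\alpha(X_H)&=v^2+v\,(\theta+d_qu)(n_\psi)+b\,(C_1\beta-\partial_\psi u)\\
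	&\geq v^2-C_1\beta v-2C_1\beta^2.
\end{align*}
This is positive when $v>(C_1+2)\beta$.
Since $X_H$ spans the kernel of $d\alpha$, the form $\alpha$ is then a contact form.
Proposition \ref{prop:onesided} follows with $C=(C_1+2)^2/2$.
\end{proof}

\end{document}
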